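# Rotating wave approximation in Lindblad form: convergent expansion and application to coupled spin pairs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Corrections to the rotating wave approximation (RWA) of a damped system are obtained from a static effective Liouvillian, which in general is not of Lindblad form. We show that a change of the micromotion removes this defect exactly. The result holds in every finite dimension, for every nonzero averaged dissipator, for almost every averaged Hamiltonian, and for any periodic drive of sufficiently high frequency. The effective equation has as many jump operators as the RWA and is given by a convergent series in the inverse frequency. Every truncation is of Lindblad form and is accurate uniformly in time. For a single spin, a Lindblad form exists without any restriction on the Hamiltonian. For three levels we show that exceptions occur. We apply the scheme to a pair of coupled tunneling systems.

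PACS numbers: 03.65.Yz, 76.60.Lz, 66.35.+a

## 1 Introduction

Tunneling defects in crystals, like nuclear spins, are probed by resonant fields. Such experiments measure Rabi oscillations and their decay. To interpret them one wants a static model, consisting of a Hamiltonian and a few relaxation channels with positive rates. This means a generator of Lindblad form [1].

The RWA supplies such a model by averaging over the period of the field. Corrections to it go back to Bloch and Siegert [2] and to Shirley [3]. Thimmel, Nalbach and Terzidis [4] included damping by expanding an effective Liouvillian in $1/\omega$, in what is now called the Floquet–Magnus expansion. Error bounds on finite time intervals are known for closed systems [5] and for the damped RWA [6].

The corrections, however, spoil the Lindblad form. Haddadfarshi, Cui and Mintert [7] restored it in several examples by adding terms of higher order. But even the exact effective Liouvillian can lack this form [8], and interactions destroy it in the high-frequency expansion [9]. For static damping the van Vleck expansion keeps it at first order, though not necessarily beyond [10]. Schnell, Denisov and Eckardt [11] gave evidence, for one model of a single spin, that the failure is due to the micromotion. A recent survey still describes such repairs as model dependent [12].

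In this paper we give a repair that works to all orders and for every dissipator (Theorems 2 and 3). The effective Liouvillian is fixed only up to a similarity transformation. We prove that, for almost every Hamiltonian, this freedom reaches all the directions that the Lindblad parameters miss. Using transversality to a similarity class in this way is Arnold's idea of a versal deformation [13]. The main work is to establish transversality when there are few jump operators.

Section 2 deals with a single spin. Section 3 contains the general expansion and a counterexample in the exceptional set. Section 4 treats the spin pair of Ref. [4]. The proof of transversality is given in the Appendix.

## 2 The case of a single spin

### 2.1 RWA and loss of positivity

We consider a $d$-level system in the rotating frame,

$$\dot\rho=\mathcal L(\omega t)\rho ,\qquad \mathcal L(\theta+2\pi)=\mathcal L(\theta),\qquad \tau=2\pi/\omega. \tag{1}$$

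Here $\mathcal L(\theta)$ is bounded and piecewise continuous. For each $\theta$ it is a Lindbladian, that is, a map

$$\mathcal L[p]\rho=-i[H,\rho]+\sum_{a=1}^r\Big(L_a\rho L_a^\dagger-\tfrac12\{L_a^\dagger L_a,\rho\}\Big),\qquad p=(H,L_1,\dots,L_r).$$

Lindbladians form a closed convex cone, so the average $\mathcal L_0$ of $\mathcal L(\theta)$ is one as well. It generates the RWA.

A *micromotion* is a periodic family $\mathcal P(\theta)$ of invertible linear maps that preserve trace and Hermiticity. We look for a static Lindbladian $\mathcal L_{\rm eff}$ such that the propagator of (1) is

$$\mathcal U(t)=\mathcal P(\omega t)\,e^{t\mathcal L_{\rm eff}}\,\mathcal P(0)^{-1}. \tag{2}$$

Ref. [4] takes $\mathcal P(0)=1$. For a spin with equilibrium polarization $n^0$ and transverse drive amplitude $u\eta$, its first-order result relaxes towards the Bloch vector $n^0(1,u\eta/2\omega,0)$. At zero temperature this vector is longer than one. The truncated generator then does not even preserve positivity.

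### 2.2 Restoring the Lindblad form

For $d=2$ write $H=\mathbf h\cdot\boldsymbol\sigma/2$, $L_a=\mathbf c_a\cdot\boldsymbol\sigma$ and $N=\sum_a\mathrm{Re}\,\mathbf c_a\mathbf c_a^\dagger$. The Bloch vector obeys $\dot{\mathbf b}=M\mathbf b+\mathbf f$, with

$$M\mathbf b=\mathbf h\times\mathbf b+2(N-\operatorname{tr}N)\mathbf b,\qquad M+M^T-\operatorname{tr}M=4N\ge0. \tag{3}$$

Conversely, every real $M$ satisfying this inequality defines a Lindbladian with $\mathbf f=0$. The inequality implies that no relaxation rate exceeds the sum of the other two [14]; see [15] for time-dependent generators.

Let $R(t)$ be the propagator of $\dot{\mathbf b}=M(t)\mathbf b$. The matrix $Q=(\det R)^{1/2}(R^T)^{-1}$ obeys $\dot Q=(\frac12\operatorname{tr}M-M^T)Q$, so by (3) it is a contraction.

If $R(\tau)$ has no negative eigenvalue, then $R(\tau)=e^{\tau M_F}$ with $M_F$ real. The semigroup generated by $\frac12\operatorname{tr}M_F-M_F$ is then bounded. Its real Jordan form, with small off-diagonal entries, provides a real matrix $S$ for which $M_{\rm eff}=S^{-1}M_FS$ satisfies (3).

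By Brouwer's theorem, (1) has a periodic solution $\mathbf b_*(t)$. The periodic substitution

$$\mathbf b=\mathbf b_*(t)+R(t)e^{-tM_F}S\,\tilde{\mathbf b}$$

gives $d\tilde{\mathbf b}/dt=M_{\rm eff}\tilde{\mathbf b}$. Since $R(\tau)^2$ always has a real logarithm, we have shown the following.

**Theorem 1.** *For $d=2$ and any frequency, (2) holds with a Lindbladian $\mathcal L_{\rm eff}$. The micromotion has period $\tau$ if $\mathcal U(\tau)$ has no negative eigenvalue, and period $2\tau$ in any case.*

This confirms the picture of Ref. [11] for all drives and all damping mechanisms. The construction is related to the solution of the inverse eigenvalue problem for qubit channels [16].

## 3 An expansion scheme in Lindblad form

### 3.1 Construction

Write $\mathcal L_0=\mathcal L[p_0]$ with $1,L_1,\dots,L_r$ linearly independent. We assume $r\ge1$, since otherwise there is no damping and the Floquet Hamiltonian solves the problem.

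Let $\mathcal V$ be the real space of Hermiticity-preserving maps $\mathcal X$ with $\operatorname{tr}(\mathcal X\rho)=0$ for all $\rho$. For $\mathcal X\in\mathcal V$ and a change $q$ of the parameters, define

$$\Psi(q,\mathcal X)=e^{\mathcal X}\mathcal L[p_0+q]e^{-\mathcal X},\qquad 
\Lambda(q,\mathcal X)=\frac{d}{ds}\mathcal L[p_0+sq]\Big|_{s=0}+[\mathcal X,\mathcal L_0].$$

Thus $\Lambda$ is the derivative of $\Psi$ at zero. We call $p_0$ *regular* if $\Lambda$ maps onto $\mathcal V$. This is a rank condition on the RWA generator alone. Assume that it holds, and fix a right inverse $\Lambda^+$.

Put $\lambda=1/\omega$. At fixed $\theta=\omega t$, the propagator $\mathcal U_\theta$ is an entire function of $\lambda$. The Liouvillian of Ref. [4],

$$\mathcal L_F(\lambda)=\frac{1}{2\pi\lambda}\ln\mathcal U_{2\pi}=\mathcal L_0+\sum_{n\ge1}\lambda^n\mathcal L_F^{(n)},$$

is therefore analytic near zero, with coefficients in $\mathcal V$. Apply the analytic inverse function theorem to $\Psi\circ\Lambda^+$. It yields convergent series $q(\lambda)$ and $\mathcal X(\lambda)$, both vanishing at zero, with $\Psi(q,\mathcal X)=\mathcal L_F$. Their coefficients are

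$$(q_n,\mathcal X_n)=\Lambda^+\big(\mathcal L_F^{(n)}-\mathcal R_n\big), \tag{4}$$

where $\mathcal R_n$ is the coefficient of $\lambda^n$ in $\Psi$ evaluated on the terms of order below $n$. Equation (2) now holds with

$$\mathcal L_{\rm eff}=\mathcal L[p_0+q(\lambda)],\qquad \mathcal P(\theta)=\mathcal U_\theta\,e^{-\lambda\theta\mathcal L_F}e^{\mathcal X}=1+O(\lambda).$$

We truncate the series for the Hamiltonian and the jump operators, rather than the series for the Liouvillian. This gives the Lindbladians

$$\mathcal L^{[n]}=\mathcal L[p_0+\lambda q_1+\dots+\lambda^nq_n].$$

Let $\mathcal P^{[n]}(\theta)$ and $\mathcal Q^{[n]}$ be the Taylor polynomials of degree $n$ of $\mathcal P(\theta)$ and $\mathcal P(0)^{-1}$. By Cauchy's estimates, all three truncation errors are at most $C(\omega_1/\omega)^{n+1}$ at large $\omega$, with $C$ and $\omega_1$ independent of $n$ and $\theta$.

These errors do not accumulate. By regularity, every element of $\mathcal V$ near $\mathcal L_0$ is similar to a Lindbladian, so its spectrum lies in the closed left half-plane. Apply this to

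$$\rho\mapsto\mathcal L_0\rho+s\big(\rho-d^{-1}\operatorname{tr}\rho\big)$$

with small $s>0$. It follows that the eigenvalues of $\mathcal L_0$ on traceless matrices have real part at most $-s$. Hence $e^{t\mathcal L_{\rm eff}}$ decays exponentially on traceless matrices, uniformly for small $\lambda$. Now

$$e^{t\mathcal L_{\rm eff}}-e^{t\mathcal L^{[n]}}=\int_0^t e^{(t-t')\mathcal L_{\rm eff}}\big(\mathcal L_{\rm eff}-\mathcal L^{[n]}\big)e^{t'\mathcal L^{[n]}}dt'.$$

The last factor is a contraction in trace norm, and the middle factor has traceless range. The integral is thus bounded by a constant times $\|\mathcal L_{\rm eff}-\mathcal L^{[n]}\|$, and we obtain:

**Theorem 2.** *Let $p_0$ be regular. There are constants $\omega_1$ and $C$, depending only on $p_0$ and $\sup_\theta\|\mathcal L(\theta)\|$, such that the following holds for $\omega\ge2\omega_1$. Equation (2) is satisfied exactly by a Lindbladian with $r$ jump operators, given by the convergent series (4). For every $n\ge0$,*

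$$\sup_{t\ge0}\big\|\mathcal U(t)-\mathcal P^{[n]}(\omega t)\,e^{t\mathcal L^{[n]}}\mathcal Q^{[n]}\big\|\le C\,(\omega_1/\omega)^{n+1}.$$

The scope of this theorem depends on how often $p_0$ is regular. This is not obvious, since $\mathcal V$ has dimension $d^4-d^2$, whereas $p$ has only about $(2r+1)d^2$ components. Our main result is that the damping itself is never an obstacle.

**Theorem 3.** *Let $d\ge2$ and $r\ge1$, and let $1,L_1,\dots,L_r$ be any linearly independent $d\times d$ matrices. Then $(H,L_1,\dots,L_r)$ is regular for all Hermitian $H$ outside the zero set of a nonzero polynomial.*

The proof is in the Appendix. The oscillating part of $\mathcal L(\theta)$ is unrestricted and may include dissipative terms.

### 3.2 A three-level system without an effective Lindbladian

The exceptional Hamiltonians cannot be ignored. Let $\sigma_x,\sigma_y$ act on the first two of three levels and annihilate the third. Take $H=0$ and the single jump operator

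$$L(t)=\sqrt{\gamma/2}\,\big(\sigma_x\cos\tfrac{\omega t}2+\sigma_y\sin\tfrac{\omega t}2\big),\qquad \omega>\gamma>0.$$

The Liouvillian has period $\tau$. The population of the third level is conserved, its coherences decay at rate $\gamma/4$, and $b_z$ decays at rate $\gamma$. In a frame rotating with $\omega/2$, the vector $(b_x,b_y)$ evolves with the matrix $\begin{pmatrix}0&\omega/2\\-\omega/2&-\gamma\end{pmatrix}$. This frame turns by $\pi$ in one period.

With $\varphi(x)=x-\sqrt{x^2-\gamma^2/4}$, the eigenvalues of $\mathcal U(\tau)$ are therefore

$$1\ \text{(twice)},\quad e^{-\gamma\tau/4}\ \text{(four times)},\quad e^{-\gamma\tau},\quad e^{\tau(-\gamma/2\pm i\kappa)},\qquad \kappa=\varphi(\omega/2)\in(0,\omega/2). \tag{5}$$

**Theorem 4.** *For no three-level Lindbladian $\mathcal L$ does $e^{\tau\mathcal L}$ have the eigenvalues (5). Hence no micromotion of period $\tau$ and no branch of the logarithm yields a Lindbladian in (2).*

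*Proof.* Suppose that $\mathcal L\rho=K\rho+\rho K^\dagger+\sum_a L_a\rho L_a^\dagger$ is such a Lindbladian. It has exactly two eigenvalues on the imaginary axis. Both vanish, by symmetry under complex conjugation, and they are semisimple because the semigroup is bounded.

There is thus a conserved observable that is not a multiple of $1$. One of its extreme eigenvalues is simple. Subtracting it and adjusting the sign gives a conserved $S\ge0$ whose kernel is spanned by a single vector $e$.

From $e^\dagger(\mathcal L^\dagger S)e=0$ we get $L_ae\propto e$. After shifting the $L_a$ by scalars we may assume $L_ae=0$. Then $(\mathcal L^\dagger S)e=0$ gives $Ke\propto e$, and a shift of the energy makes $Ke=0$.

Compress $K$ and the $L_a$ to $e^\perp$ and conjugate them with $S^{1/2}$. The resulting operators $K',L'_a$ define a trace-preserving Lindbladian $\mathcal L'$ of a single spin. By block triangularity, the spectrum of $\mathcal L$ consists of $0$, the spectrum of $K'$, its complex conjugate, and the spectrum of $\mathcal L'$.

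The decay rates of $K'$ must be $(\gamma/4,\gamma/4)$ or $(\gamma/4,\gamma/2)$. The second choice leaves the rates $(\gamma/4,\gamma/4,\gamma)$ for $\mathcal L'$, which violates (3). So $\mathcal L'$ has the rates $(\gamma/2,\gamma/2,\gamma)$. Comparing with

$$\operatorname{Tr}\mathcal L'=4\,\mathrm{Re}\operatorname{tr}K'+\sum_a|\operatorname{tr}L_a'|^2$$

shows that the $L_a'$ are traceless.

The rate $\gamma$ is simple, so it belongs to a real eigenvector of $M$, which we take as the $z$-axis. This vector saturates (3). Consequently all $\mathbf c_a$ are perpendicular to $z$, and $\mathbf h=(0,0,h)$. Thus $K'$ is diagonal, and the imaginary parts of its eigenvalues differ by $h$. By (5), $h$ is an integer multiple of $\omega$.

The remaining eigenvalues of $M$ are $-\gamma/2\pm\sqrt{s^2-h^2}$ with some $0\le s\le\gamma/2$. For $h=0$ they are real, which contradicts (5). Otherwise their imaginary parts are $\pm\kappa'$ modulo $\omega$. Since $\varphi$ is strictly decreasing,

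$$0\le\kappa'=|h|-\sqrt{h^2-s^2}\le\varphi(\omega)<\kappa<\omega/2 .$$

This again contradicts (5). ∎

The co-rotating frame does make this example static, but only with period $2\tau$ and a Hamiltonian of order $\omega$. For a single spin, no such doubling is needed at high frequency. A spectral obstruction of a similar kind is known in adiabatic elimination [17].

## 4 A Pair of Damped Tunneling Systems

Ref. [4] transforms two coupled tunneling systems into two effective spins. When the field is near resonance with the smaller splitting, the RWA Hamiltonian is

$$H_0=-\frac{\delta_1}2\sigma_z\otimes1-\frac{\delta_2}2\,1\otimes\sigma_z+\frac\eta2(u_1+u_2\sigma_z)\otimes\sigma_y .$$

Here $\delta_{1,2}$ are detunings, and $u_2\ne0$ expresses the coupling. The two Rabi frequencies are

$$\Omega_\pm=\sqrt{\delta_2^2+\eta^2(u_1\pm u_2)^2}.$$

We give each effective spin its own bath, with jump operators $\sigma_+,\sigma_-,\sigma_z$. The rates are $\gamma g_1,\dots,\gamma g_6$, with fixed $g_a>0$. This damping is static in the rotating frame. It uses only six of the fifteen possible channels, so $\mathcal L_0$ lies on the boundary of the Lindblad cone.

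The Hamiltonians $H_0$ form a small family, so we check regularity directly. We assume $\eta u_2\delta_2\neq0$. We also assume that the six transition frequencies

$$\Omega_+,\quad\Omega_-,\quad\big|\delta_1\pm\tfrac12(\Omega_++\Omega_-)\big|,\quad\big|\delta_1\pm\tfrac12(\Omega_+-\Omega_-)\big|$$

are nonzero and distinct. By Appendix A.2, it suffices to verify two properties in the eigenbasis of $H_0$.

First, every pair of levels must be connected by a jump operator. In the eigenstates the first spin has $\sigma_z=\pm1$, and the second is quantized along $\mathbf n_\pm\propto(0,\eta(u_1\pm u_2),-\delta_2)$. These two axes are not collinear. Hence $1\otimes\sigma_x$ connects the levels with equal first spin, and $\sigma_x\otimes1$ connects all the others.

Second, the diagonals of $1$ and of the jump operators must span $\mathbb C^4$. The diagonal of $1\otimes\mathbf m\cdot\boldsymbol\sigma$ is

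$$(\mathbf m\cdot\mathbf n_+,\,-\mathbf m\cdot\mathbf n_+,\,\mathbf m\cdot\mathbf n_-,\,-\mathbf m\cdot\mathbf n_-).$$

The two scalar products can be chosen freely, and $1$ and $\sigma_z\otimes1$ supply the other two directions.

The pair is therefore regular for all but finitely many $\gamma>0$. Keep the detunings, amplitudes and rates fixed and take $\omega$ large. Then the full dynamics, with all counter-rotating terms, is exactly equivalent to that of a static pair with six relaxation channels. The corrections to these channels follow from (4).

## 5 Conclusion

We have shown that the expansion of the effective Liouvillian can be carried out entirely within the class of Lindblad generators. This holds for every dissipator and almost every Hamiltonian, and it requires no additional jump operators. The series converges, and its truncations are accurate for all times. For a single spin a Lindblad form always exists, while three levels already allow exceptions.

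The result has two limits. The threshold frequency is not claimed to be uniform in the dimension or near the exceptional set. Also, the micromotion is within $O(1/\omega)$ of the identity, but it is not claimed to be a positive map.

## Appendix A: Proof of Theorem 3

### A.1 The dual condition

Let $\mathcal S=\operatorname{span}\{1,L_1,\dots,L_r\}$. We write matrix elements of maps as $(\mathcal YX)_{jk}=\sum_{mn}\mathcal Y_{jk,mn}X_{mn}$.

*If $p_0$ is not regular, there is a Hermiticity-preserving map $\mathcal Y\neq0$ with*

$$[\mathcal Y,\mathcal L_0]=0,\qquad\sum_{k,n}\mathcal Y_{jk,mn}\overline{C_{nk}}=0\quad\text{for all }j,m\text{ and }C\in\mathcal S. \tag{A1}$$

Indeed, some nonzero functional $\mathcal M\mapsto\operatorname{Tr}(\mathcal{YM})$ on $\mathcal V$ annihilates the range of $\Lambda$. It determines $\mathcal Y$ up to maps $X\mapsto\sigma\operatorname{tr}X$ with $\sigma$ Hermitian.

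On left multiplication by $Z$, the trace $\operatorname{Tr}(\mathcal{YM})$ takes the value $\operatorname{tr}(\sigma Z)$ for some matrix $\sigma$. Varying $H$ shows that $\sigma$ is Hermitian, so we can remove it from $\mathcal Y$. Varying the $L_a$ then shows that the trace vanishes on all maps $X\mapsto ZXC^\dagger$ with $C\in\mathcal S$. This is the second condition in (A1).

Varying $\mathcal X$ gives $[\mathcal L_0,\mathcal Y]X=\sigma'\operatorname{tr}X$ for some $\sigma'$. If $\mathcal Z$ is left multiplication by $Z$, then $\operatorname{tr}(Z\sigma')=\operatorname{Tr}(\mathcal Y[\mathcal Z,\mathcal L_0])$. This vanishes, because $[\mathcal Z,\mathcal L_0]$ is a sum of maps $X\mapsto Z'XC^\dagger$ with $C\in\mathcal S$. Hence $\sigma'=0$.

### A.2 Weak damping

Let $\mathcal D$ be the dissipator. Let $H$ be diagonal, with differences $e_{jk}=E_j-E_k$ that are nonzero and distinct for $j\ne k$. Assume that for every $j\neq k$ some $(L_a)_{jk}$ is nonzero.

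Suppose that (A1) has a nonzero solution for $\mathcal L_0=-i[H,\cdot\,]+\varepsilon\mathcal D$ for infinitely many $\varepsilon$. The system is linear, with coefficients polynomial in $\varepsilon$. It therefore has a polynomial solution $\mathcal Y^0+\varepsilon\mathcal Y^1+\dots$ with $\mathcal Y^0\ne0$.

At order zero, the commutator allows only the elements $\mathcal Y^0_{jk,jk}$ and $\mathcal Y^0_{jj,mm}$. The second condition in (A1) removes the latter for $j\ne m$. So $\mathcal Y^0$ is described by a nonzero Hermitian matrix $y_{jk}=\mathcal Y^0_{jk,jk}$, which satisfies

$$\sum_ky_{jk}\overline{C_{kk}}=0\qquad(C\in\mathcal S). \tag{A2}$$

If the diagonals of $\mathcal S$ span $\mathbb C^d$, this is a contradiction. Then regularity fails for at most finitely many $\varepsilon$, which is the criterion used in Section 4.

At first order, the commutator gives

$$(e_{jk}-e_{mn})\,\mathcal Y^1_{jk,mn}=i\,(y_{jk}-y_{mn})\,\mathcal D_{jk,mn}. \tag{A3}$$

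Put $W_{jm}=\mathcal D_{jj,mm}$ and $F_{jm}=\mathcal Y^1_{jj,mm}$. Since $W_{jm}>0$ for $j\ne m$, (A3) shows that $y$ has a constant diagonal. The second condition in (A1) becomes, for $j\neq m$,

$$F_{jm}\overline{C_{mj}}+i\sum_{(k,n)\ne(j,m)}\overline{C_{nk}}\;\mathcal D_{jk,mn}\,\frac{y_{jk}-y_{mn}}{e_{jk}-e_{mn}}=0. \tag{A4}$$

At second order, the commutator gives $[\mathcal Y^1,\mathcal D]_{jj,mm}=0$. By (A3) the terms with an off-diagonal intermediate index cancel, and we are left with

$$[F,W]=0. \tag{A5}$$

### A.3 Choice of the Hamiltonian

Regularity means that some maximal minor of $\Lambda$ is nonzero. These minors are polynomials in $H$, so it suffices to find one regular $H$. Suppose that there is none. Applying A.1 to $H/\varepsilon$, we see that (A2)–(A5) have a solution with $\|y\|=1$ for every $H$ admitted in A.2.

We choose the eigenbasis of $H$ generically. A real analytic function on the connected group $U(d)$ that is nonzero at one basis is nonzero at almost every basis. Finitely many such conditions can therefore be imposed together. We require:

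- **(i)** $(L_1)_{jk}\ne0$ for all $j\neq k$.
- **(ii)** With $\ell_k=(L_1)_{kk}-(L_1)_{dd}$ for $k<d$, no nonzero Hermitian Toeplitz matrix of size $d-1$ annihilates $\bar\ell$.

Condition (i) is generic because $L_1$ is not scalar. For (ii), choose the first basis vector so that $(L_1)_{11}\neq\operatorname{tr}L_1/d$. By convexity of the numerical range, the other diagonal elements can be made equal. Then $\ell$ is a nonzero multiple of $(1,0,\dots,0)$, and (ii) holds.

As energies we take a slightly distorted ladder,

$$E_j=j+\zeta_j,\qquad\zeta_j=s^{\,d+1-j},\qquad s\to0^+ .$$

For small $s$ the $e_{jk}$ are distinct. Along a subsequence, $y$ converges to a matrix of norm one with constant diagonal that still obeys (A2).

Fix $j<m$ in (A4). If $k-j\neq n-m$, the denominator tends to a nonzero integer. Otherwise it equals $\zeta_j-\zeta_k-\zeta_m+\zeta_n$. This behaves as $-\zeta_m$ for $k<j$, and as $\zeta_n\gg\zeta_m$ for $k>j$. In particular, the sum in (A4) is $O(1/\zeta_m)$.

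Suppose that for each pair $1<j<m<d$ we find a matrix $C\in\mathcal S$, independent of $s$, with

$$\zeta_mF_{jm}\overline{C_{mj}}\to0,\qquad C_{n1}\,\mathcal D_{j1,mn}\ne0\quad\text{for }n=m-j+1. \tag{A6}$$

Multiplying (A4) by $\zeta_m$, we obtain in the limit

$$\sum_{k<j}\overline{C_{nk}}\;\mathcal D_{jk,mn}\,(y_{jk}-y_{mn})=0,\qquad n=k+m-j .$$

We use induction on $j$. If the first $j-2$ subdiagonals of the leading $(d-1)\times(d-1)$ block of $y$ are constant, only the term $k=1$ survives. It gives $y_{m,m-j+1}=y_{j1}$, so the next subdiagonal is constant too. The block is therefore Toeplitz.

By (A2) with $C=L_1-(L_1)_{dd}$, and by (ii), this block vanishes. Then (A2) with $C=1$ gives $y=0$, a contradiction.

It remains to show, for each $r$, that either the diagonals of $\mathcal S$ span $\mathbb C^d$ or (A6) can be met.

### A.4 First case: $r\ge d-1$

Here the diagonals of $\mathcal S$ span $\mathbb C^d$ in a generic basis. A lemma of this kind underlies the eigenvalue completion theorem of Ref. [18]; we include a proof.

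Suppose that the generic rank of the map $C\mapsto\operatorname{diag}C$ on $\mathcal S$ is below $d$. In a generic basis there is then a nonzero $C\in\mathcal S$ with zero diagonal. There is also a nonzero space of diagonal matrices $Z$ with $\operatorname{tr}(Z\mathcal S)=0$.

The rank is locally constant, so an infinitesimal change of basis maps the kernel into the image. Thus $\operatorname{tr}(Z[X,C])=0$ for all anti-Hermitian $X$, and so $[Z,C]=0$.

The matrices $Z$ are traceless, so for some pair $j\ne k$ one of them has $Z_{jj}\ne Z_{kk}$. Equivalently, adjoining the difference of the $j$th and $k$th unit vectors raises the rank. This is a generic condition, and by permuting the basis it holds for every pair. Hence $C$ is diagonal and therefore zero, a contradiction.

### A.5 Second case: $2\le r\le d-2$

Take $C=(L_1)_{mj}L_2-(L_2)_{mj}L_1$. Then $C_{mj}=0$, which gives the first part of (A6).

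Let $v_i$ be the basis columns and $u_i$ the dual rows. The two factors in the second part are

$$C_{n1}=(u_mL_1v_j)(u_nL_2v_1)-(u_mL_2v_j)(u_nL_1v_1),$$

$$\mathcal D_{j1,mn}=\sum_a(u_jL_av_m)(u_nL_a^\dagger v_1).$$

If either vanishes for all orthonormal bases, it vanishes for all complex bases, by analytic continuation. We exclude both possibilities.

**The first factor.** Suppose that $C_{n1}\equiv0$. Then the expression vanishes for any two rows and two columns that annihilate each other. For $n\ne j$ this follows by continuity, since $d\ge4$. For $n=j$ one first uses linearity in $u_j$ to drop the condition $u_jv_j=1$.

Take the two rows equal, and then the two columns equal. It follows that, subject to $uv=0$, the ratio $uL_2v/uL_1v$ depends on $u$ alone and also on $v$ alone. In a generic basis its values at $(u_1,v_3)$ and $(u_2,v_3)$ coincide. Since $u_1$ and $u_2$ vary independently, the ratio is a constant $c$. Then $L_2-cL_1$ is scalar, contrary to our assumption.

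**The second factor.** Suppose that $\mathcal D_{j1,mn}\equiv0$. By continuity, $\sum_a(uL_av)(uL_a^\dagger v)$ vanishes whenever $uv=0$. It is therefore divisible by the irreducible polynomial $uv$. Let $P_1,\dots,P_{2r}$ be the Hermitian real and imaginary parts of the $L_a$. Setting $u=v^\dagger$ gives

$$\sum_{b=1}^{2r}(v^\dagger P_bv)^2=|v|^2\,v^\dagger Sv \tag{A7}$$

for some matrix $S\ge0$. We show that this forces $r\ge d-1$.

Shifting the $P_b$ by scalars preserves the form of (A7). We may assume that $P_1$ is not scalar. Shift all the $P_b$ so that their expectation values vanish in a lowest eigenvector of $P_1$.

Then $V=\ker S$ has dimension $\alpha\ge1$ and codimension $\beta\geq1$. All the $P_b$ compress to zero on $V$, and $P_1\ge0$ implies $P_1V=0$. Insert $v=x+z$ with $x\in V$ and $z\perp V$. The terms quadratic in $z$ give

$$\sum_{b=2}^{2r}\big(2\,\mathrm{Re}\,x^\dagger P_bz\big)^2=|x|^2\,z^\dagger Sz .$$

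The right side is positive definite in $x$ and in $z$ separately. Hence $2r-1\ge2\alpha$ and $2r-1\ge2\beta$.

Averaging over the phase of $z$ gives $2\sum_{b\ge2}|x^\dagger P_bz|^2=|x|^2z^\dagger Sz$. Polarizing in $x$ and in $z$ shows that $\bar x\otimes z\mapsto(x^\dagger P_bz)_{b\ge2}$ is injective on $\bar V\otimes V^\perp$. Hence also $2r-1\ge\alpha\beta$.

Since $\alpha+\beta=d$, the largest of $2\alpha$, $2\beta$ and $\alpha\beta$ is at least $2(d-2)$. So $r\ge d-1$, which is excluded in this case.

### A.6 Third case: $r=1$

Take $C=L=L_1$. The second part of (A6) follows from (i). For the first part we need to know that, in a generic basis, the last unit vector is cyclic for

$$W_{jm}=|L_{jm}|^2-\delta_{jm}G_{jj},\qquad G=L^\dagger L .$$

Granting this, a matrix that commutes with $W$ is determined, up to a scalar, by its elements $F_{jd}$ with $j<d$. These are $O(1/\zeta_d)$ by (A4) and (i). Since $W$ does not depend on $s$, (A5) implies that all off-diagonal elements of $F$ are $O(1/\zeta_d)$. Hence $\zeta_mF_{jm}\to0$ for $m<d$, as required.

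We prove cyclicity in three steps.

**Step 1. For any $L$, no number $\mu\ne0$ is an eigenvalue of $W$ in all bases.**

We use induction on $d$; for $d=1$ we have $W=0$. Suppose that such a $\mu$ exists. Adding a scalar to $L$ does not change $W$, so we may assume $L^\dagger e=0$ for a unit vector $e$.

Take $v_d=e$ and a generic basis of $e^\perp$. Then $W$ is block triangular. Its leading block belongs to the restriction of $L$ to $e^\perp$, and by induction it does not have the eigenvalue $\mu$. So $\mu=-e^\dagger Ge$ is a simple eigenvalue, with a right eigenvector $z$ normalized by $z_d=1$. With $Z=\sum_iz_iv_iv_i^\dagger$, the eigenvalue equation reads

$$v_j^\dagger LZL^\dagger v_j=z_j\,v_j^\dagger(G+\mu)v_j. \tag{A8}$$

Tilt the basis so that $v_d\propto e+w$, with $w\perp e$ small. The matrix $Z$ changes continuously, and (A8) for $j=d$ becomes

$$w^\dagger LZL^\dagger w=(e+w)^\dagger(G+\mu)(e+w).$$

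The first order in $w$ gives $(G+\mu)e=0$. The second order shows that, in the untilted basis, $LZL^\dagger$ and $G+\mu$ have the same compression to $e^\perp$. Thus (A8) gives $(G_{jj}+\mu)(z_j-1)=0$ for $j<d$.

Since $G$ is singular, $G+\mu$ is nonzero, and hence nonzero on $e^\perp$. Generically, then, $G_{jj}+\mu\neq0$ for all $j<d$, and $z=(1,\dots,1)$. But the columns of $W$ sum to zero, so $\mu\sum_jz_j=0$. This is a contradiction.

**Step 2. In a generic basis, every eigenspace of $W$ is one-dimensional.**

This property is the linear independence of $1,W,\dots,W^{d-1}$. So it holds either generically or for no basis. In the latter case there is an open set of bases on which an analytic eigenvalue $\mu$ has two independent left eigenvectors. By (i) and the Perron–Frobenius theorem, $\mu\ne0$.

For each pair $j\ne k$, some left eigenvector for $\mu$ has $x_j=x_k$. Let $Q_1,\dots,Q_{d-1}$ be the projectors onto the basis vectors, with the $j$th and $k$th added together. Then $\mu$ is a root of the nonzero polynomial

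$$\det\big[\operatorname{tr}\big(Q_a(\mathcal D-\mu)Q_b\big)\big]_{a,b}.$$

This polynomial does not change when $v_j$ and $v_k$ are rotated in their plane. So $\mu$ is constant under all these rotations, whose generators span $u(d)$. By analyticity, $\mu$ is then an eigenvalue in every basis, contradicting Step 1.

**Step 3. In a generic basis, every unit vector is cyclic.**

A left eigenvector vanishing on an index set $I$ exists exactly when the unit vectors labelled by $I$ do not generate $\mathbb C^d$ under $W$. This happens either for all bases or for almost none. By permutation symmetry, which alternative holds depends only on the size of $I$.

Let $k\le d-1$ be the largest size for which it happens in all bases, and suppose that $k\ge1$. In a generic basis, each of the $\binom dk\ge d$ sets of size $k$ is then the exact zero set of a left eigenvector. Together with $(1,\dots,1)$, this gives more than $d$ pairwise non-proportional left eigenvectors, contradicting Step 2. Hence $k=0$, and every unit vector is cyclic.

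This completes the proof of Theorem 3. ∎
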